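# Exact modulational stability criteria for inter-spin-orbit coupled Bose-Einstein condensates in a deep optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which plane waves of a binary Bose-Einstein condensate, with inter-species spin-orbit coupling in a deep optical lattice, are linearly stable against all modulations. The carrier wave number, the Zeeman field and the interaction strengths are arbitrary. Outside a parameter set of measure zero, a moving wave is stable exactly when it belongs to one of two types. The first type is given by an explicit inequality in one spin angle, with the wave number and frequency of the modulation eliminated. It is the only type that occurs on the lower branch of a repulsive miscible gas. For the unstaggered and staggered modes we obtain explicit necessary and sufficient conditions, with no exceptional parameters. The results show that the Zeeman field, recently reported to have no effect in this model, can decide stability however weak it is. They also show that the staggered gain at equal real amplitudes is independent of the spin-orbit strength.

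## I. Introduction

Raman dressing of two hyperfine states gives a Bose-Einstein condensate (BEC) a synthetic spin-orbit coupling (SOC) [2]. Such condensates have been loaded into optical lattices, where their dynamical instabilities were observed [3]. In a deep lattice the Gross-Pitaevskii equation becomes discrete [4], and the SOC can act either within each species or between the species [5, 6].

Modulational instability (MI) limits the lifetime of extended waves in these systems. For one repulsive component, a lattice wave with carrier wave number $q$ is stable exactly when $\cos q\ge0$ [7, 8]. Binary mixtures without SOC were treated in Refs. [9–11], and their counterflow instability in Refs. [12, 13]. For SOC in free space, Ozawa, Pitaevskii and Stringari [14] related the long-wave instability of a moving condensate to a negative effective mass. Backgrounds at rest with finite Raman coupling were analyzed by Bhat et al. [15] and recently by Ding, Malomed and Zhou [16]. Stability diagrams of spin-orbit coupled Bloch waves have been computed numerically [3, 17, 18], and the discrete intra-SOC model was studied in Ref. [19].

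The closest work is that of Sasireka, Sabari, Uthayakumar and Tomio [1] on the discrete inter-SOC model. They derived a quartic equation for the modulation frequency, solved it for the staggered mode without SOC, and mapped the gain numerically in other cases. They concluded that the Zeeman field has no influence on MI. However, their quartic refers to equal amplitudes of the two components, and a stationary wave of that kind exists only at zero field.

Here we treat all single-frequency plane waves of the same model and ask for stability at all modulation wave numbers together. Criterion 1 covers moving waves, Criterion 2 sharpens it for equal repulsive interactions, and Criterion 3 classifies the unstaggered and staggered modes. Our tools are classical: Finsler's lemma [20] and the geometry of two conics. Definite matrix pencils and collisions of modes of opposite Krein signature are standard in stability theory [21, 22]. The new steps are the elimination of the modulation wave number and the proofs that the resulting conditions are necessary.

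Section II introduces the model and its plane waves. Section III reduces the linearized problem to a function of one angle. The criteria are stated and proved in Sec. IV, and Sec. V gives the conclusions.

## II. The tight-binding model

For the spinor $\phi_n=(\phi_n^+,\phi_n^-)^T$, the inter-SOC equations [1, 5] are

$$
i\dot\phi_n^\pm=-\Gamma(\phi^\pm_{n+1}+\phi^\pm_{n-1})+i\gamma(\phi^\mp_{n+1}-\phi^\mp_{n-1})\pm\nu\phi_n^\pm+\left(g|\phi_n^\pm|^2+g_{12}|\phi_n^\mp|^2\right)\phi_n^\pm .
\tag{1}
$$

Here $\Gamma>0$ is the hopping coefficient, $\gamma\neq0$ the SOC strength and $\nu$ the Zeeman field. The interaction strengths $g$ and $g_{12}$ may have either sign. The linear part has the Bloch matrix

$$
h(k)=-2\Gamma\cos k-2\gamma\sin k\,\sigma_x+\nu\sigma_z .
$$

A plane wave with $\rho>0$ atoms per site is

$$
\phi_n=\sqrt\rho\,\chi\,e^{i(qn-\mu t)},\qquad \chi=\left(\cos\tfrac\theta2,\ e^{i\alpha}\sin\tfrac\theta2\right)^T .
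\tag{2}
$$

We abbreviate

$$
a=2\Gamma\cos q,\qquad b=2\gamma\sin q,\qquad c=2\gamma\cos q .
\tag{3}
$$

Equation (1) holds when $\chi$ is an eigenvector of $-b\sigma_x+[\nu+\frac12(g-g_{12})\rho\cos\theta]\sigma_z$. Let $\Delta$ be the other eigenvalue of this matrix minus the occupied one. We call $\Delta>0$ the lower branch. For real $\chi$ we set $\alpha=0$ and allow $\theta$ either sign. Then

$$
\Delta\sin\theta=2b,\qquad \Delta\cos\theta=-2\nu-(g-g_{12})\rho\cos\theta .
\tag{4}
$$

There are three families.

- **Moving waves** have $\sin q\ne0$. The spinor is then real and $\sin\theta\neq0$.
- **Polarized modes** have $q=0$ or $\pi$ and $\cos\theta=\pm1$, so that $\Delta=\mp2\nu-(g-g_{12})\rho$.
- **Mixed modes** have $q=0$ or $\pi$, $\sin\theta\ne0$ and $2\nu+(g-g_{12})\rho\cos\theta=0$. Here $\Delta=0$ and the relative phase $\alpha$ is arbitrary.

In particular, equal populations ($\cos\theta=0$) require $\nu=0$.

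The map $\phi_n\mapsto(-1)^n\sigma_z\phi_n^*$ takes solutions of Eq. (1) to solutions with the signs of $\nu$, $g$ and $g_{12}$ reversed. It sends $q$ to $\pi-q$. Results for the staggered mode ($q=\pi$) therefore follow from those for the unstaggered mode ($q=0$).

## III. Linear stability analysis

### A. Dispersion relation

Let $\chi$ be real; complex mixed modes are treated in Sec. IV C. In Eq. (2), replace $\sqrt\rho\chi$ by

$$
\sqrt\rho\,\chi+p\,e^{i(Qn-\Omega t)}+r^*e^{-i(Qn-\Omega^*t)} .
$$

To first order,

$$
\Omega p=L(Q)p+W(p+r),\qquad -\Omega r=L(-Q)r+W(p+r),
$$

where

$$
L(Q)=h(q+Q)-h(q)+\Delta(1-\chi\chi^T),\qquad 2W=\rho\,(g+g_{12}\sin\theta\,\sigma_x+g\cos\theta\,\sigma_z).
$$

Put $y=1-\cos Q$, $s=-c\sin Q$ and $z=\Omega-2\Gamma\sin q\sin Q$. For $X=p+r$ and $Y=p-r$ we find

$$
(H-z\Sigma)\binom XY=0,\qquad
H=\begin{pmatrix}K&s\sigma_x\\ s\sigma_x&E\end{pmatrix},\qquad
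\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\tag{5}
$$

with the real symmetric matrices

$$
E(Q)=y(a+b\sigma_x)+\Delta(1-\chi\chi^T),\qquad K(Q)=E(Q)+2W .
\tag{6}
$$

Write $E=e_I+e_x\sigma_x+e_z\sigma_z$, and similarly for $K$. By Eq. (4),

$$
e_I=ay+\tfrac\Delta2,\qquad e_x=-b\cos Q,\qquad e_z=-\tfrac\Delta2\cos\theta .
$$

The eigenvalues of $E(\pi)$ are $2a$ and $2a+\Delta$.

With $T=z-s\sigma_x$, the determinant of $H-z\Sigma$ equals

$$
\det K\det E+(\det T)^2-\operatorname{tr}(\operatorname{adj}K\;T\operatorname{adj}E\;T).
$$

This gives

$$
P(z)=z^4+P_2z^2+P_1z+P_0=0,
\tag{7}
$$

where, with $\tau=\frac12\operatorname{tr}KE$,

$$
\begin{aligned}
P_2&=-2(s^2+\tau),\qquad P_1=-4s(k_Ie_x+k_xe_I),\\
P_0&=s^4-2s^2(\tau-2k_ze_z)+\det K\det E .
\end{aligned}
\tag{8}
$$

The Zeeman field enters through $\theta$ and $\Delta$.

We call a wave *stable* if all roots of $P$ are real for every $Q$. Since $Q\to-Q$ only reverses the sign of $z$, it suffices to take $0<Q\le\pi$.

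### B. Two elementary cases

When $k_z=e_z=0$, the quartic factorizes:

$$
P=\left[(z-s)^2-(e_I+e_x)(k_I+k_x)\right]\left[(z+s)^2-(e_I-e_x)(k_I-k_x)\right].
\tag{9}
$$

This holds for equal populations. With $b'=b\sin\theta=\pm b$, the two gains $\zeta=2|\mathrm{Im}\,\Omega|$ are

$$
\zeta_\pm=2\,\mathrm{Re}\sqrt{-E_\pm[E_\pm+\rho(g\pm g_{12})]},\qquad E_+=(a+b')y,\quad E_-=2b'+(a-b')y .
\tag{10}
$$

Such a wave is stable exactly when $E_\pm$ avoids the open interval between $0$ and $-\rho(g\pm g_{12})$, for both signs and all $0\le y\le2$.

The quartic of Ref. [1] is this case with $\rho=2$. In the notation of that paper, its staggered form [Eq. (23) there] equals

$$
\left[(\Omega-\gamma_+)^2-\Gamma_+(\Gamma_++2g+2g_{12})\right]\left[(\Omega+\gamma_+)^2-\Gamma_+(\Gamma_++2g-2g_{12})\right].
\tag{11}
$$

The SOC appears only in the real shifts $\pm\gamma_+$. The growth of the staggered gain with $\gamma$ reported in Ref. [1] therefore does not follow from this quartic.

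The second case is $\cos q=0$. Then $s=0$, and the $z^2$ are the eigenvalues of $EK$. Since $\det E=b^2\sin^2Q$, the matrix $\Delta E$ is positive definite for $0<Q<\pi$. As $K$ is linear in $y$, the wave is stable exactly when $\Delta K(0)\ge0$ and $\Delta K(\pi)\ge0$.

### C. Reduction to one angle

Let $x=(\cos\frac\beta2,\sin\frac\beta2)^T$ and $x^\perp=(-\sin\frac\beta2,\cos\frac\beta2)^T$. Define $A_Q=x\cdot Kx$ and $B_Q=x^\perp\cdot Ex^\perp$. Explicitly,

$$
\begin{aligned}
A_Q(\beta)&=\Delta\sin^2\tfrac{\beta-\theta}2+y(a+b\sin\beta)+\rho(g+g_{12}\sin\theta\sin\beta+g\cos\theta\cos\beta),\\
B_Q(\beta)&=\Delta\cos^2\tfrac{\beta-\theta}2+y(a-b\sin\beta).
\end{aligned}
\tag{12}
$$

The central object is

$$
F_Q(\beta)=A_QB_Q-s^2\cos^2\beta .
\tag{13}
$$

It is a homogeneous quartic in $x$. Unless it vanishes identically, it has four complex zeros counted with multiplicity. Its real zeros are angles $\beta$ modulo $2\pi$.

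**Lemma.** Fix $Q$.

(a) Suppose that $F\ge0$ for all $\beta$, and that $A$ and $B$ are both nonnegative or both nonpositive. Then all roots of $P$ are real.

(b) If $F$ has two simple real zeros and a nonreal pair, then $P$ has nonreal roots.

(c) If $F$ has four simple real zeros, the roots of $P$ are all real if and only if $A$ has the same sign on the two arcs where $F>0$.

*Proof.* (a) Take $A,B\ge0$; otherwise use $-H$. The real null vectors of $\Sigma$ are $(X,Y)=(ux,vx^\perp)$. On them, the quadratic form of $H$ is

$$
u^2A+2uv\,s\cos\beta+v^2B\ge0 .
$$

Finsler's lemma [20] states that a real symmetric matrix which is positive on the nonzero null vectors of $\Sigma$ becomes positive definite after subtracting a suitable real multiple of $\Sigma$. Apply it to $H+\epsilon$ with $\epsilon>0$. A pencil with a positive definite member has only real roots, and letting $\epsilon\to0$ proves (a). The multiples stay bounded because $\Sigma$ is indefinite. Hence we also obtain $H-z\Sigma\ge0$ for some real $z$.

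For (b) and (c), set

$$
m=(1,\sin\beta,\cos\beta)^T,\quad k=(k_I,k_x,k_z)^T,\quad \tilde e=(e_I,-e_x,-e_z)^T,\quad w=(0,0,1)^T,
$$

and $\eta=\mathrm{diag}(1,-1,-1)$. Then $A=k\cdot m$, $m^T\eta m=0$ and $F=m^TGm$, where

$$
G=\tfrac12(k\tilde e^T+\tilde ek^T)-s^2ww^T .
$$

Taking the $\eta$-products of $k$, $\tilde e$ and $w$ shows that $\eta G$ has the same characteristic polynomial as

$$
\frac12\begin{pmatrix}\tau&\det E&e_z\\ \det K&\tau&-k_z\\ 2s^2k_z&-2s^2e_z&2s^2\end{pmatrix}.
$$

Comparison with Eq. (8) gives

$$
\det(\lambda-\eta G)=\lambda^3+\frac{P_2}2\lambda^2+\frac{P_2^2-4P_0}{16}\lambda-\frac{P_1^2}{64}.
\tag{14}
$$

This is the resolvent cubic of $P$, with roots $(z_1+z_j)^2/4$ for $j=2,3,4$. Thus all $z_j$ are real if and only if all three $\lambda$ are real and nonnegative.

The zeros of $F$ are the intersections of the conics $m^T\eta m=0$ and $m^TGm=0$. When they are distinct, the three roots $\lambda$ are distinct and correspond to the three pairs of lines through the four points. In case (b), two of these line pairs are exchanged by complex conjugation. Two roots $\lambda$ are then nonreal, which proves (b).

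In case (c) all three roots are real. In an $\eta$-orthonormal eigenbasis of $\eta G$,

$$
m^T\eta m=m_0^2-m_1^2-m_2^2,\qquad m^TGm=\lambda_0m_0^2-\lambda_1m_1^2-\lambda_2m_2^2 ,
$$

and we may take $m_0>0$ on the circle. Four real zeros require $\lambda_1<\lambda_0<\lambda_2$ after relabeling. The two positive arcs contain the directions $(1,\pm1,0)$. By the form of $G$, $k\cdot m$ cannot vanish where $m^TGm>0$.

If $\lambda_1\ge0$, then $m^TGm>0$ on the segment from $(1,1,0)$ to $(1,-1,0)$, so $A$ has equal signs on the two arcs. If $\lambda_1<0$, then $m^TGm>0$ on the segment from $(1,1,0)$ to $-(1,-1,0)$, so the signs are opposite. This proves (c). ∎

Part (b) has a consequence that we use repeatedly. For a stable wave, every $Q\in(0,\pi]$ lies in at least one of the closed sets

$$
S_+=\{Q:F_Q\ge0\},\qquad S_-=\{Q:F_Q\le0\},\qquad S_r=\{Q:F_Q\text{ has only real zeros, or }F_Q\equiv0\}.
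$$

At a point common to two of these sets, $F_Q=\pm\ell^2$, where $\ell$ is a real quadratic form in $x$ that has real zeros or vanishes identically. The sign is $+$ if one of the sets is $S_+$. By connectedness, **a stable wave can leave one of the three sets only at such a point.**

## IV. Modulational stability results

### A. Moving waves

We say that a wave is of **type I** if the matrices $K(0)$, $K(\pi)$, $E(0)$, $E(\pi)$ are all positive semidefinite or all negative semidefinite, and

$$
\boxed{\ \sqrt{A_0(\beta)B_\pi(\beta)}+\sqrt{A_\pi(\beta)B_0(\beta)}\ \ge\ 4\,|\gamma\cos q\,\cos\beta|\quad\text{for all }\beta .\ }
\tag{15}
$$

It is of **type II** if, for all but finitely many $Q\in(0,\pi]$, $F_Q$ has four simple real zeros and $A_Q$ has the same sign on both arcs where $F_Q>0$.

It is **degenerate** if $F_\pi$ has a multiple zero, or if $F_Q=\pm\ell^2$ for some $Q\in(0,\pi]$ and some real quadratic form $\ell$.

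After Sec. III B, the remaining moving waves have $\sin q\cos q\cos\theta\neq0$.

**Criterion 1.** Let $\sin q\cos q\cos\theta\ne0$.

(i) Waves of type I or II are stable.

(ii) Every stable nondegenerate wave is of type I or II.

(iii) Type II is impossible if any of $K(0)$, $K(\pi)$, $E(\pi)$ is definite. In particular, a nondegenerate wave is stable *if and only if* it is of type I in each of these cases:

- it lies on the lower branch, with $g>0$ and $g\ge|g_{12}|$;
- it has $(2a+\Delta)\cos q>0$, with arbitrary interactions.

(iv) Fix $\Gamma,\gamma,q,\rho,\theta$ with $2a+\Delta\ne0$, and let $\nu$ follow from Eq. (4). The pairs $(g,g_{12})$ that give a degenerate wave lie on finitely many algebraic curves.

The map $(\theta,g,g_{12})\mapsto(\nu,g,g_{12})$ is smooth. By (iv), degenerate waves therefore occur only for a set of $(\nu,g,g_{12})$ of measure zero.

*Proof of (i).* Since $A_Q$ and $B_Q$ are linear in $y$,

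$$
A_Q=A_0\cos^2\tfrac Q2+A_\pi\sin^2\tfrac Q2 ,
$$

and likewise for $B_Q$. With $t=\tan^2(Q/2)$,

$$
\frac{F_Q}{\cos^4(Q/2)}=A_\pi B_\pi\,t^2+\left(A_0B_\pi+A_\pi B_0-4c^2\cos^2\beta\right)t+A_0B_0 .
\tag{16}
$$

Suppose the four matrices are semidefinite with a common sign. The right side is then nonnegative for all $t>0$ exactly when its middle coefficient is at least $-2\sqrt{A_0B_0A_\pi B_\pi}$. This is Eq. (15).

Thus type I is equivalent to the hypothesis of Lemma (a) holding for all $Q$ with one sign, and it implies stability. This argument applies to any real $\chi$ and any $q$. Type II implies stability by Lemma (c) and the continuity of the roots in $Q$.

*Proof of (ii).* By nondegeneracy, the whole interval $(0,\pi]$ lies in one of $S_r$, $S_-$, $S_+$.

Suppose it lies in $S_r$. The discriminant of $F_Q$ is a polynomial in $y$ that is nonzero at $y=2$. The zeros of $F_Q$ are therefore simple for all but finitely many $Q$, and Lemma (c) gives type II.

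Suppose it lies in $S_-$. Since $F_\pi=A_\pi B_\pi$ has no multiple zero, it is strictly negative. Then $K(\pi)$ and $E(\pi)$ are definite with opposite signs. This gives $z^2<0$ at $Q=\pi$, contradicting stability.

Suppose it lies in $S_+$. Now $F_\pi>0$, and we may take $A_\pi,B_\pi>0$, the other sign being analogous. If $B_Q$ ceased to be positive as $Q$ decreases, it would first acquire a double real zero. Because $e_z\neq0$, such a zero has $\cos\beta\ne0$. There $F_Q=-s^2\cos^2\beta<0$, a contradiction. Hence $B_Q>0$ and $A_Q\ge0$ for all $Q\in(0,\pi]$, and the wave is of type I.

*Proof of (iii).* For type II, continuity shows that $F_\pi=A_\pi B_\pi$ and $F_0=A_0B_0$ have only real zeros or vanish identically. Since $B_0$ and $B_\pi$ are not identically zero, $K(0)$ and $K(\pi)$ cannot be definite. The same holds for $E(\pi)$. This is clear if $A_\pi\not\equiv0$. If $A_\pi\equiv0$, then $E(\pi)=-2W$, whose $\sigma_z$ and identity components give $2g\rho=\Delta=-2(2a+g\rho)$, so that $2a+\Delta=-2a$ and $E(\pi)$ is indefinite.

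In the first listed case, $W\ge0$ and $\chi\cdot W\chi>0$, so $K(0)>0$. In the second, $\det E(\pi)=2a(2a+\Delta)>0$.

*Proof of (iv).* The form $B_Q$ does not depend on $(g,g_{12})$, while $A_Q$ depends on them affinely and injectively. Fix $Q$ and suppose that $AB-s^2\cos^2\beta=\pm\ell^2$.

At each zero of $B$, this equation leaves at most two values for $\ell$. If the zero is double, then $Q<\pi$ and $s\cos\beta\neq0$, so the derivative of $\ell$ is also determined there. Hence $\ell=\ell_j+uB$, with $u$ real and $\ell_j$ from a finite list. It follows that

$$
A=A^{(j)}\pm(2u\ell_j+u^2B),
$$

where $A^{(j)}$ is fixed.

The combination $k_z-k_I\cos\theta$ of the coefficients of $A$ is independent of $g$ and $g_{12}$. The same combination of the coefficients of $B$ is $-ay\cos\theta\neq0$. So $u$ solves a genuine quadratic equation, and each $Q$ contributes finitely many pairs $(g,g_{12})$. Their union over $Q$ is a semialgebraic set of dimension at most one.

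Finally, $F_\pi$ has a multiple zero only if $\det K(\pi)=0$ or $A_\pi$ vanishes at a zero of $B_\pi$. Both are nontrivial algebraic conditions on $(g,g_{12})$. ∎

Type I means that, for each $Q$, the quadratic energy is semidefinite in some moving frame. The frame may depend on $Q$, so this condition is weaker than Landau stability. For type II, Eq. (16) gives the zero curve of $F$ in the $(\beta,Q)$ plane by the quadratic formula, and one counts its crossings with lines of constant $Q$.

Type II does occur. Let $g\cos q>0$ and let $|\nu|$ be large. Equation (4) has two solutions with $\sin\theta=O(1/\nu)$ and opposite signs of $\Delta$. Choose the one with $a\Delta<0$. At $\beta=\theta\pm\pi/2$, both $A$ and $B$ equal $\Delta/2+O(1)$, so $F>0$. At $\beta=\theta$ and $\beta=\theta+\pi$, Eq. (12) gives $AB<0$, so $F<0$. These signs hold for all $Q\in(0,\pi]$, which proves type II.

### B. Equal repulsive interactions

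The line $g=g_{12}$ is the one simulated in Ref. [1], and it is close to the situation in $^{87}$Rb. On this line $\theta$ and $\Delta$ do not depend on the density, and $W=U\chi\chi^T$ with $U=g\rho$. The lower linear band is

$$
\mu_-(k)=-2\Gamma\cos k-\sqrt{\nu^2+4\gamma^2\sin^2k},
$$

and on the lower branch

$$
\mu_-''(q)=a+b\sin\theta-2c^2\cos^2\theta/\Delta .
\tag{17}
$$

**Criterion 2.** Let $g=g_{12}>0$, $\nu\neq0$ and $\sin q\cos q\ne0$, and consider the lower branch.

- For $\cos q>0$, the wave is stable if and only if $U\ge U_c$. Here $U_c\in[0,\infty]$ is the least $U\ge0$ for which Eq. (15) holds. It is finite if $\mu_-''(q)>0$ and infinite if $\mu_-''(q)<0$.
- For $\cos q<0$, the wave is unstable for all $U>0$, with at most one exception.

*Proof.* The semidefiniteness required by type I holds exactly when $\cos q>0$. In that case the left side of Eq. (15) is nondecreasing in $U$.

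At $\beta=\theta+\pi$, Eq. (15) reduces to $\mu_-''(q)\ge0$, for every $U$. If this inequality is strict, Eq. (15) holds near that angle for all $U\ge0$. Away from that angle, $A_0B_\pi\to\infty$ uniformly as $U\to\infty$. This proves the statements about $U_c$.

Now suppose the wave is stable. Since $K(0)>0$, small values of $Q$ lie in neither $S_r$ nor $S_-$. They therefore lie in $S_+$. The double-zero argument of Criterion 1(ii) gives $E>0$ for as long as $Q<\pi$ remains in $S_+$. The wave can leave $S_+$ only at a point $Q_*<\pi$ where $F=\ell^2$ and $\ell$ has real zeros or vanishes.

At $Q_*$, the proof of Lemma (a) supplies a real $z$ with $H-z\Sigma\ge0$. Equivalently, $R=K-TE^{-1}T\ge0$. The Cauchy-Schwarz inequality gives

$$
x\cdot TE^{-1}Tx\ge\frac{(x^\perp\cdot Tx)^2}{B}=\frac{s^2\cos^2\beta}{B},
$$

so that $0\le x\cdot Rx\le\ell^2/B$. The quadratic form $x\cdot Rx$ thus has at least four zeros counted with multiplicity, and $R=0$. This can be written as

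$$
-2U\chi\chi^T=(E-T)E^{-1}(E+T).
\tag{18}
$$

The left side is symmetric and has rank one. Hence one of $E\pm T$ annihilates $\chi^\perp$. Since $\cos\theta\neq0$, the vector $\chi^\perp$ is not an eigenvector of $\sigma_x$, and Eq. (6) forces $by=\pm s$. This condition reads $\tan(Q_*/2)=|\cot q|$. It fixes $Q_*$ and $z$, and Eq. (18) then fixes $U$.

For every other $U$, a stable wave is of type I, which is impossible when $\cos q<0$. When $\cos q>0$, we have $F_\pi>0$ and can run the same argument downward from $Q=\pi$. Then $F_Q\ge0$ on both sides of $Q_*$, and no exception remains. ∎

The limit $\nu\to0$ is singular. Put $k_0=\arctan(|\gamma|/\Gamma)$. At $\nu=0$, Eq. (10) shows that the lower-branch wave is stable exactly for $|q|\le\pi/2+k_0$. Any nonzero field destabilizes every carrier in the range $\pi/2<|q|\le\pi/2+k_0$, apart from at most one density.

A positive effective mass, the long-wave condition of Ref. [14], is not sufficient for stability. At $U=0$, the matrix $H-z\Sigma$ is congruent to $\mathrm{diag}(E-T,E+T)$. Type I then requires

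$$
\mu_-(q+Q)+\mu_-(q-Q)\ge2\mu_-(q)\quad\text{for all }Q .
$$

At $\nu=0$ and $Q=q+k_0$, with $q>0$ small, the left side minus the right side is $-4\sqrt{\Gamma^2+\gamma^2}\,[\cos^2q-\cos(q-k_0)]<0$. For such $q$ and small $\nu\neq0$, we have $\mu_-''(q)>0$ and $0<U_c<\infty$. The dilute wave is unstable, and a larger density stabilizes it.

### C. Unstaggered and staggered modes

We state the result for $q=0$. For $q=\pi$, reverse the signs of $\nu$, $g$ and $g_{12}$. We again write $U=g\rho$.

**Criterion 3.**

(a) A polarized mode with $g=0$ is stable. For $g\ne0$, it is stable if and only if $g>0$ and one of the following holds.

1. $\Delta\ge4\gamma^2/\Gamma$.
2. $\delta\equiv-\Delta>4\Gamma+\sqrt{16\Gamma^2+8\Gamma U}$, and

$$
\frac{\gamma^2}{\Gamma^2}\le\inf_{\max(0,\,\delta/2-U)<\varepsilon<4\Gamma}\ \frac{[\delta^2-2(\delta+U)\varepsilon]^2}{4\varepsilon(4\Gamma-\varepsilon)(\delta-2\varepsilon)(2\varepsilon+2U-\delta)} .
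\tag{19}
$$

For $\delta\ge8\Gamma+2U$ the range of $\varepsilon$ is empty, and the mode is stable for every $\gamma$.

(b) Let $(g,g_{12})\ne(0,0)$. A mixed mode with $\sin\alpha\ne0$ is always unstable. A real mixed mode with $\cos\theta=0$ is stable if and only if $g\ge|g_{12}|$. A real mixed mode with $\cos\theta\ne0$ is stable if and only if

$$
\rho\,(g+g_{12}\sin\theta\sin\beta+g\cos\theta\cos\beta)\ge\frac{4\gamma^2}{\Gamma}\cos^2\beta\quad\text{for all }\beta .
\tag{20}
$$

*Proof of (a).* Put $\varepsilon=2\Gamma y\in(0,4\Gamma]$ and $\kappa=\gamma^2/\Gamma^2$, so that $s^2=\kappa\varepsilon(4\Gamma-\varepsilon)$. If $g=0$, then $W=0$ and the frequencies are real.

In general $P_1=0$, and Eq. (8) gives

$$
\begin{aligned}
P_2&=-\varepsilon(\varepsilon+2U)-(\varepsilon+\Delta)^2-2s^2,\\
P_0&=\varepsilon f_1f_2,\qquad f_1=\varepsilon+\Delta-\kappa(4\Gamma-\varepsilon),\qquad f_2=\varepsilon f_1+2U(\varepsilon+\Delta),\\
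P_2^2-4P_0&=[2(U-\Delta)\varepsilon-\Delta^2]^2+4s^2(2\varepsilon+\Delta)(2\varepsilon+\Delta+2U).
\end{aligned}
\tag{21}
$$

Stability means $P_2\le0$, $P_0\ge0$ and $P_2^2\ge4P_0$ for all $\varepsilon$.

If $-4\Gamma<\Delta<4\kappa\Gamma$, then $f_1$ has a simple zero in $(0,4\Gamma)$. At that zero $\varepsilon+\Delta>0$, so $f_2\ne0$. Hence $P_0$ changes sign and the mode is unstable.

For the remaining values of $\Delta$, $f_1$ has the sign of $\Delta$ throughout $(0,4\Gamma)$. As $\varepsilon\to0$ we have $f_2\to2U\Delta$, so $U>0$ is necessary. With $U>0$, both $P_2<0$ and $P_0\ge0$ hold. If $\Delta\ge4\kappa\Gamma$, the last line of Eq. (21) is also nonnegative. This is case 1.

Let $\Delta=-\delta\le-4\Gamma$. For $0<\varepsilon<4\Gamma$, the second term in the last line of Eq. (21) is negative exactly when $\delta/2-U<\varepsilon<\delta/2$. The first term vanishes at $\varepsilon_*=\delta^2/[2(\delta+U)]$, which lies in that interval. So $\varepsilon_*<4\Gamma$ gives instability. The value $\varepsilon_*=4\Gamma$ does too, because the first term then vanishes quadratically and the second only linearly.

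The condition $\varepsilon_*>4\Gamma$ is the stated bound on $\delta$. Under it, $P_2^2\ge4P_0$ for all $\varepsilon$ is Eq. (19). This is case 2.

*Proof of (b).* First let $\chi$ be real, so that $E=\varepsilon$.

If $g\cos\theta=0$, Eq. (9) applies, and stability is equivalent to $g\ge|g_{12}\sin\theta|$. This proves the claim for $\cos\theta=0$. For $g=0$, both stability and Eq. (20) fail.

Let $g\cos\theta\ne0$. Here $B_0=0$ and $B_\pi=4\Gamma$, so Eq. (20) is precisely the type I condition and is sufficient.

Conversely, stability at $Q=\pi$ gives $K(\pi)\ge0$, so $\pi\in S_+$. Suppose that

$$
F_Q=\varepsilon A_Q-s^2\cos^2\beta=(l_0+l_1\sin\beta+l_2\cos\beta)^2
$$

for some $Q$. The second harmonics give $l_1l_2=0$ and $l_1^2-l_2^2=s^2$, so $l_2=0$. The coefficient of $\cos\beta$ then gives $\varepsilon g\rho\cos\theta=0$, which is false. Hence $F_Q\ge0$ for all $Q$. Dividing by $y$ and letting $Q\to0$ yields Eq. (20).

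For general $\alpha$, absorb the phase $e^{i\alpha}$ into the second component. This replaces $\sigma_x$ in the SOC term by $\sigma_\alpha=\cos\alpha\,\sigma_x-\sin\alpha\,\sigma_y$. Put $M=\varepsilon-z+s\sigma_\alpha$ and $N=\varepsilon+z-s\sigma_\alpha^*$. The characteristic determinant is

$$
\begin{aligned}
\det\begin{pmatrix}M+W&W\\W&N+W\end{pmatrix}
={}&\det M\det N+\det N\operatorname{tr}(W\operatorname{adj}M)\\
&+\det M\operatorname{tr}(W\operatorname{adj}N)+\det W\det(M+N).
\end{aligned}
$$

With $\Lambda=\rho^2(g^2-g_{12}^2)\sin^2\theta$, this becomes

$$
\begin{aligned}
P={}&z^4-2(\varepsilon^2+s^2+U\varepsilon)z^2-4s\varepsilon\rho g_{12}\sin\theta\cos\alpha\;z\\
&+(\varepsilon^2-s^2)(\varepsilon^2-s^2+2U\varepsilon)+\Lambda(\varepsilon^2-s^2\sin^2\alpha).
\end{aligned}
\tag{22}
$$

Let $\sin\alpha\ne0$ and $\Lambda\ne0$. Setting $z=Q^{1/2}v$ and letting $Q\to0$ gives

$$
P/Q^2\to v^4-4\Lambda\gamma^2\sin^2\alpha .
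$$

The limit has nonreal roots, so the mode is unstable.

If $\Lambda=0$, then $g_{12}=\pm g\ne0$. Equation (22) coincides with the quartic of the real problem at an angle $\theta'$ given by $\sin\theta'=\sin\theta\cos\alpha$. Here $\cos\theta'\neq0$, and the proof for real spinors applies. Condition (20) becomes

$$
U[1+\cos(\beta\mp\theta')]\ge\frac{4\gamma^2}{\Gamma}\cos^2\beta ,
$$

which fails at $\beta=\pi\pm\theta'$. ∎

Case 1 of part (a) is the lattice counterpart of the boundary of the single-minimum phase [23], and Eq. (21) is the counterpart of the biquadratic equations in Refs. [15, 16]. Case 2 relies on the finite bandwidth. For $g=g_{12}>0$, the lower polarized state is stable exactly when $|\nu|\ge2\gamma^2/\Gamma$. The upper one is stable for every $\gamma$ once $|\nu|\ge4\Gamma+U$.

For real mixed modes, Eq. (22) has the form of the counterflow dispersion relation [12, 13]. When $g>|g_{12}|$ and $\nu\to0$, condition (20) tends to

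$$
\gamma^2\le\frac{\Gamma\rho}8\left(g+\sqrt{g^2-g_{12}^2}\right).
$$

At $\nu=0$ itself there is no bound on $\gamma$. Above this value, an arbitrarily weak Zeeman field therefore destabilizes the unstaggered mixed mode. Finally, for $\Lambda\sin\alpha\neq0$ the long-wave gain scales as $|Q|^{1/2}$, whereas ordinary MI has a gain proportional to $|Q|$.

## V. Conclusions

We have obtained necessary and sufficient conditions for the modulational stability of plane waves in the inter-SOC lattice. The unstaggered and staggered modes are classified for all interactions, fields, polarizations and relative phases. For moving waves, outside a set of measure zero, stability is equivalent to type I or type II. Whenever one of three explicit $2\times2$ matrices is definite, only type I remains and the question is decided by the inequality (15). For equal repulsive interactions and $\cos q>0$, this gives an exact density threshold on the lower branch.

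The results also correct two conclusions of Ref. [1]. The Zeeman field does affect MI, through the spin orientation of the carrier, and its zero limit is singular. The staggered gain at equal real amplitudes does not depend on the SOC strength.

The analysis concerns the linear stability of single-frequency waves. For degenerate moving waves, Criterion 1 gives only sufficient conditions. At general $q$, the type II condition is exact but still involves $Q$. Backgrounds whose two components have different frequencies lead to a Floquet problem and are not covered here.
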